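\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\cL}{\mathcal{L}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\fL}{\mathfrak{L}}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[Stability of all smooth periodic waves in the DP equation]{A short proof of stability for all smooth periodic \\ traveling waves in the Degasperis--Procesi equation}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof, which can be checked by hand, of the theorems of Geyer and Pelinovsky on smooth periodic waves in the Degasperis--Procesi (DP) equation. Picard--Fuchs relations reduce the signs needed in the stability analysis to inequalities for a single number, and a Miura transformation identifies this number as the mean value of a cnoidal wave. This removes the computer algebra and the small-amplitude expansions from the original proof. It also shows that the energy stability criterion holds in the whole existence region, so that every smooth periodic wave is spectrally stable with respect to co-periodic perturbations.
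\end{abstract}

\maketitle

\section{Introduction}

The Degasperis--Procesi (DP) equation
\begin{equation}
\label{DP}
u_t-u_{txx}+4uu_x = 3u_xu_{xx}+uu_{xxx}
\end{equation}
is an integrable model of shallow water waves \cite{CL,DHH,DP}, closely related to the Camassa--Holm (CH) equation. Its traveling waves were classified in \cite{Len}, and its smooth solitary waves are known to be stable \cite{LP,LLW,LL}.

For smooth periodic waves, Geyer and Pelinovsky \cite{GP} found a sufficient condition for spectral stability, following work on the CH equation in \cite{GMNP,GV}. They proved that the condition holds for waves of small amplitude, tested it numerically for other waves, and left its general validity open. Ehrman and Johnson \cite{EJ} later obtained conditions for orbital stability from a different Hamiltonian structure. We know of no other proof of the results of \cite{GP}, nor of a verification of their condition for all waves.

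\medskip
{\em Our aim is to prove the two theorems of \cite{GP} by a short elementary argument, which also verifies their stability condition for every wave.}
\medskip

Let $L^2_{\rm per}$ and $H^s_{\rm per}$ denote the Lebesgue and Sobolev spaces of $L$-periodic functions, and let $\oint$ denote integration over one period. The conserved mass, momentum, and energy of \eqref{DP} are
\begin{gather*}
M(u)=\oint u\,dx, \qquad
E(u)=\frac12\oint u(1-\partial_x^2)(4-\partial_x^2)^{-1}u\,dx, \qquad
F(u)=\frac16\oint u^3\,dx,
\end{gather*}
and the equation reads $u_t=J\,\delta F/\delta u$ with $J:=-(1-\partial_x^2)^{-1}(4-\partial_x^2)\partial_x$. For $u=\phi(x-ct)$ with $c>0$, it integrates to
\begin{equation}
\label{quadra}
(c-\phi)^2(\phi'^2-\phi^2-b)+a=0
\end{equation}
with two constants $a$ and $b$. By a {\em smooth periodic wave} we mean a smooth nonconstant periodic solution of \eqref{quadra} with $\phi<c$. We place its maximum at $x=0$ and take $L$ to be its fundamental period. The wave is a critical point of $cE-F-\frac b4M$, with Hessian operator
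\begin{equation*}
\cL:=c-\phi-3c(4-\partial_x^2)^{-1} : L^2_{\rm per}\to L^2_{\rm per}.
\end{equation*}

The first theorem describes the family of waves and the spectrum of $\cL$. It is \cite[Theorem 1.1]{GP}, with the monotonicity and the endpoints of the curve $a=a_0(b)$ added.

\begin{theorem}
\label{thm-existence}
Fix $c>0$. Smooth periodic waves exist precisely for $(a,b)$ in an open, simply connected region $\Omega$, which is bounded by three smooth arcs:
\begin{itemize}
\item $a=0$, $-c^2<b<0$ (peaked waves);
\item $a=a_+(b)$, $0<b<\frac18c^2$ (waves of infinite period);
\item $a=a_-(b)$, $-c^2<b<\frac18c^2$ (constant waves).
\end{itemize}
The wave and its period $\fL(a,b)$ depend smoothly on $(a,b)\in\Omega$, and $\partial_b\fL>0$. A smooth decreasing curve $a=a_0(b)$, $-\frac29c^2<b<0$, runs inside $\Omega$ between the boundary points $(\frac{2}{81}c^4,-\frac29c^2)$ and $(0,0)$. Counted with multiplicity, $\cL$ has
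\begin{itemize}
\item one negative eigenvalue and a simple zero eigenvalue above this curve;
\item one negative eigenvalue and a double zero eigenvalue on it;
\item two negative eigenvalues and a simple zero eigenvalue below it.
\end{itemize}
In each case the remaining spectrum is positive and bounded away from zero.
\end{theorem}

A wave is {\em spectrally stable} if the spectrum of $J\cL$ in $L^2_{\rm per}$, with domain $H^1_{\rm per}$, lies on $i\mathbb{R}$. The second theorem is the stability result.

\begin{theorem}
\label{thm-stability}
Fix $c>0$ and $L>0$. There is $a_L\in(0,\frac{27}{256}c^4)$ such that the waves of period $L$ form a smooth curve $b=\cB_L(a)$, $0<a<a_L$, with profiles $\Phi_L(\cdot,a)\in H^\infty_{\rm per}$ depending smoothly on $a$. Put $\cM_L(a):=M(\Phi_L(\cdot,a))$ and $\cF_L(a):=F(\Phi_L(\cdot,a))$. For every $a\in(0,a_L)$,
\begin{equation}
\label{criterion}
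\frac{d}{da}\,\frac{\cF_L(a)}{\cM_L(a)^3}<0, \qquad \frac{d}{da}\,\cM_L(a)>0,
\end{equation}
and the wave $\Phi_L(\cdot,a)$ is spectrally stable.
\end{theorem}

This contains \cite[Theorem 1.2]{GP}. There the monotonicity properties in \eqref{criterion} are hypotheses, the second being required when $\cB_L'(a)<0$. They are verified there only near the arc $a=a_-(b)$, and the points with $\cB_L'(a)=0$ are excluded.

The proof in \cite{GP} uses a separate method for each sign. The sign of $\partial_b\fL$ comes from Chicone's criterion \cite{Chic}. The sign of $\partial_a\fL$ comes from the criteria of \cite{GaV}, two period constants, and an estimate of a singular integral. Both arguments rest on resultants and on root counts for polynomials whose degrees reach $34$ and $70$, respectively. Finally, \eqref{criterion} is checked by a Stokes expansion.

Here all of these signs come from one $2\times2$ linear system. It expresses the relevant derivatives through the ratio $m$ of $\oint\phi\,dx$ to $\oint(c-\phi)^{-1}dx$. The main observation is that
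$$
\rho=(c-\phi)(\phi+\phi')
$$
satisfies $(d\rho/ds)^2=Q(\rho)$ with a cubic $Q$, where $ds=dx/(c-\phi)$, and that $m$ is the mean of $\rho$. Hence $Q(m)>0$ and $Q'(m)>0$. The two inequalities in \eqref{criterion} turn out to be $Q'(m)^2+18mQ(m)>0$ and $Q'(m)>0$.

The model for this argument is the treatment of the KdV equation by Bronski, Johnson, and Kapitula \cite[Section 4.1]{BJK}. They use a Picard--Fuchs system to write the stability indices in terms of the potential at the mean of the wave, and then apply Jensen's inequality. Up to scaling, $s$ is the reciprocal variable of \cite{DHH}, and the passage to $\rho$ is a Miura transformation \cite{Miura}. The reduction of $\cL$ to a Schr\"odinger operator and the choice of the two constraints are taken from \cite{GP}. The link between the Morse index and the period function is well known \cite{J,Neves}.

Section \ref{sec-waves} describes the region $\Omega$, and Section \ref{sec-period} determines the signs of $\partial_b\fL$ and $\partial_a\fL$. The proofs of Theorems \ref{thm-existence} and \ref{thm-stability} are completed in Sections \ref{sec-hessian} and \ref{sec-stability}. Only textbook facts about differential equations and linear operators are used without proof.

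\section{Smooth traveling waves}
\label{sec-waves}

Replacing $(\phi,a,b,\cL)$ by $(c\phi,c^4a,c^2b,c\cL)$, we assume from now on that $c=1$. Put
$$
z:=1-\phi>0,\qquad \kappa:=1+b,\qquad ds:=\frac{dx}{z},
$$
and let a dot denote $d/ds$. Then \eqref{quadra} and its derivative become
\begin{equation}
\label{newton}
\dot z^2=P(z):=z^4-2z^3+\kappa z^2-a,\qquad \ddot z=\tfrac12P'(z)=z(2z^2-3z+\kappa).
\end{equation}
Note that $2z^2-3z+\kappa=2\phi^2-\phi+b$. For $b<\frac18$, we denote the zeros of this quadratic by $\phi_1<\frac14<\phi_2$ and define
\begin{equation*}
z_j:=1-\phi_j,\qquad a_+(b):=\phi_1z_1^3,\qquad a_-(b):=\phi_2z_2^3,
\end{equation*}
so that $P(z_1)=a_+(b)-a$ and $P(z_2)=a_-(b)-a$. Since $P'(z_j)=0$, we have $a_+'=z_1^2$ and $a_-'=z_2^2$. Thus $a_\pm$ increase on $(-1,\frac18)$, with $a_+(0)=a_-(-1)=0$ and with the common limit $\frac{27}{256}$ at $b=\frac18$.

\begin{lemma}
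\label{lem-region}
Smooth periodic waves exist precisely for $(a,b)$ in
$$
\Omega:=\left\{(a,b):\ -1<b<\tfrac18,\quad \max\{0,a_+(b)\}<a<a_-(b)\right\}.
$$
They are even, depend smoothly on $(a,b)$, and degenerate on $\partial\Omega$ as stated in Theorem \ref{thm-existence}. The period $\fL$ tends to $\infty$ at the arc $a=a_+(b)$ and to $2\pi\sqrt{(1-\phi_2)/(4\phi_2-1)}$ at the arc $a=a_-(b)$.
\end{lemma}

\begin{proof}
A periodic orbit of \eqref{newton} in $z>0$ corresponds to two simple zeros $0<z_-<z_+$ of $P$ with $P>0$ between them. This requires a local maximum of $P$ in $z>0$, so the critical points of $P$ must be real and satisfy $0<z_2<z_1$. Equivalently, $-1<b<\frac18$. The two zeros then exist if and only if $P(0)<0$, $P(z_2)>0$, and $P(z_1)<0$, which gives $\Omega$. As a region between two graphs, $\Omega$ is open and simply connected. The simple zeros $z_\pm$ are smooth in $(a,b)$, and hence so are the even solution with $z(0)=z_-$ and its period.

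At $a=a_-(b)$ the orbit shrinks to the center $z_2$. Its frequency in $s$ is $\sqrt{z_2(4\phi_2-1)}$, which gives the stated period in $x$. At $a=a_+(b)>0$ the orbit becomes a loop in $z>0$ homoclinic to the saddle $z_1$. At $a=0$, $-1<b<0$, it becomes a loop homoclinic to the saddle $z=0$. This last loop has finite length in $x$. Up to translation, it is the part of $\phi=\sqrt{-b}\cosh x$ below the level $1$, whose periodic extension is peaked.
\end{proof}

In the variable $x$, the second equation in \eqref{newton} reads
\begin{equation}
\label{second}
(z\phi')'=\phi-2\phi^2-b.
\end{equation}
Equivalently, $(4-\partial_x^2)(\phi-\frac12\phi^2)=3\phi+b$, which is the Euler--Lagrange equation
\begin{equation}
\label{EL}
\phi-3(4-\partial_x^2)^{-1}\phi=\tfrac12\phi^2+\tfrac14b.
\end{equation}
Differentiating \eqref{EL} in $x$, subtracting $\phi^2$ from it, and applying $J$ to it give, in turn,
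\begin{equation}
\label{Lphi}
\cL\phi'=0,\qquad \cL\phi=\tfrac14b-\tfrac12\phi^2,\qquad J\phi^2=-2\phi'.
\end{equation}

\section{Period function}
\label{sec-period}

We regard the mass $M=M(\phi)$ and the period in $s$, namely $I:=\oint ds$, as functions on $\Omega$. We write
$$
p:=\partial_a\fL,\qquad q:=\partial_b\fL,\qquad m:=\frac MI.
$$
By \eqref{newton}, the $s$-derivative of $\dot z/z$ is $z^2-z+az^{-2}$. Therefore
\begin{equation}
\label{mass}
M=\oint(z-z^2)\,ds=a\oint z^{-2}\,ds>0.
\end{equation}
The coefficients of the Picard--Fuchs relations below are
$$
A:=\kappa^2-12a,\qquad B:=1-8b,\qquad C:=4a-3b\kappa.
$$

\begin{lemma}
\label{lem-PF}
In $\Omega$ we have
\begin{gather}
\label{PF}
Ap+Bq=\tfrac32I,\qquad aBp+Cq=\tfrac32M,\\
\label{derivs}
a\,\partial_aI=-\partial_bM=2ap+bq,\qquad 3\,\partial_aM=(2-b)p+2q.
\end{gather}
\end{lemma}

\begin{proof}
Let $\Gamma$ be a circle in the right half-plane that encloses $z_\pm$ and no other zero of $P$. With a suitable branch of $\sqrt P$ on $\Gamma$, put
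$$
I_k:=\oint z^k\,ds=\int_\Gamma\frac{z^k\,dz}{P^{1/2}},\qquad N_k:=\frac12\int_\Gamma\frac{z^k\,dz}{P^{3/2}},\qquad k\in\mathbb{Z}.
$$
Then $\partial_aI_k=N_k$ and $\partial_bI_k=-N_{k+2}$. Since $\fL=I_1$, we have $N_1=p$ and $N_3=-q$. The identities $P^{-1/2}=P\cdot P^{-3/2}$ and $\int_\Gamma d(z^kP^{-1/2})=0$ give
\begin{align}
\label{rec1}
I_k&=2N_{k+4}-4N_{k+3}+2\kappa N_{k+2}-2aN_k,\\
\label{rec2}
kI_{k-1}&=4N_{k+3}-6N_{k+2}+2\kappa N_{k+1}.
\end{align}
Take $k=0$ in \eqref{rec2}, then compare the two expressions for $I_1$, and then the two expressions for $I_0$. The results are
$$
3N_2=\kappa p-2q,\qquad N_4=-2ap-\kappa q,\qquad aN_0=N_3-N_4=2ap+bq.
$$
Since $I=I_0$ and $M=I_1-I_2$, this proves \eqref{derivs}. By \eqref{mass} and \eqref{rec2} with $k=\pm1$,
$$
I=4N_4-6N_3+2\kappa N_2,\qquad M=-a(4N_2-6N_1+2\kappa N_0).
$$
Substituting the values of $N_0,\dots,N_4$ gives \eqref{PF}.
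\end{proof}

To solve \eqref{PF}, put $\Delta:=\frac13(AC-aB^2)$. At $a=a_\pm(b)$ we have $a=\phi_jz_j^3$, $b=\phi_j-2\phi_j^2$, and $\kappa=z_j(1+2\phi_j)$ for the corresponding $j$, whence
\begin{equation}
\label{boundary}
B=(1-4\phi_j)^2,\qquad A=z_j^2B,\qquad C=\phi_jz_jB,\qquad \Delta=0.
\end{equation}
As $\Delta$ is quadratic in $a$ with leading coefficient $-16$, it equals $16(a-a_+)(a_--a)$ and is positive in $\Omega$. Thus
\begin{equation}
\label{pq}
p=\frac{I}{2\Delta}(C-Bm),\qquad q=\frac{I}{2\Delta}(Am-aB).
\end{equation}

\subsection{Monotonicity with respect to the parameter $b$}

The next lemma gives the sign of $q$, together with the two inequalities on which stability rests.

\begin{lemma}
\label{lem-miura}
Let $Q(\rho):=-2\rho^3+\kappa\rho^2-2a\rho+ab$. Everywhere in $\Omega$,
$$
Q(m)>0,\qquad Q'(m)>0,\qquad q>0.
$$
\end{lemma}

\begin{proof}
Let $\rho:=z-z^2-\dot z$. This function of $s$ is analytic and $I$-periodic. It is not constant, because its odd part is $-\dot z$, and its mean is $m$ by \eqref{mass}. Substituting $\dot z=z-z^2-\rho$ in the two equations \eqref{newton} gives
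$$
(2\rho-b)z^2-2\rho z=-(\rho^2+a),\qquad \dot\rho=(2\rho-b)z-\rho.
$$
We square the second relation and use the first to obtain
$$
\dot\rho^2=\rho^2-(2\rho-b)(\rho^2+a)=Q(\rho),\qquad\text{and hence}\qquad 2\ddot\rho=Q'(\rho).
$$
The mean $m$ lies strictly between the two turning points of this oscillation, so $Q(m)>0$. Next, we integrate the polynomial identities
\begin{align*}
Q'(\rho)&=Q'(m)+Q''(m)(\rho-m)-6(\rho-m)^2,\\
A\rho-aB&=9Q(\rho)-\left(3\rho-\tfrac12\kappa\right)Q'(\rho)
\end{align*}
over a period. Since $\oint Q'(\rho)\,ds=0$ and $\oint\rho\,Q'(\rho)\,ds=-2\oint\dot\rho^2ds$, we find
$$
IQ'(m)=6\oint(\rho-m)^2ds>0,\qquad 2\Delta q=I(Am-aB)=15\oint\dot\rho^2ds>0,
$$
as claimed.
\end{proof}

\subsection{Monotonicity with respect to the parameter $a$}

The sign of $p$ is found from a first-order linear equation.

\begin{lemma}
\label{lem-a}
In $\Omega$, we have $p>0$ if $b\le-\frac29$ and $p<0$ if $b\ge0$. If $-\frac29<b<0$, then $p$ has the sign of $a_0(b)-a$, where $a_0(b)\in(0,a_-(b))$ is a smooth function that decreases from $\frac2{81}$ to $0$.
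\end{lemma}

\begin{proof}
Differentiating \eqref{PF} in $a$ and using \eqref{derivs} gives
$$
A\,\partial_ap+B\,\partial_aq=15p+\frac{3b}{2a}q,\qquad aB\,\partial_ap+C\,\partial_aq=\frac{15}2bp-3q.
$$
Since $\partial_aq=\partial_bp$, the solution of this system is
\begin{align}
\label{pa}
2\Delta\,\partial_ap&=5(2C-bB)p+a^{-1}Gq,\\
\label{pb}
2\Delta\,\partial_bp&=5(bA-2aB)p-(2A+bB)q,
\end{align}
where $G:=2aB+bC=2(1-6b)a-3b^2\kappa$. Fix $b$ and let
$$
h(a):=p\,\exp\left(-\int^a\frac{5(2C-bB)}{2\Delta}\,da\right).
$$
By \eqref{pa} and $q>0$, the derivative $h'$ has the sign of $G$. At $a=a_-$, the function $\Delta$ has a simple zero, while $2C-bB=\phi_2B>0$ by \eqref{boundary}. So the exponential factor tends to $0$ as $a\uparrow a_-$. In this limit $p=N_1$ stays bounded, because $\Gamma$ can be kept fixed while $z_\pm$ merge inside it. Hence $h(a)\to0$ as $a\uparrow a_-$.

The function $G$ is increasing in $a$, and by \eqref{boundary} its values at $a=a_\pm$ are $B\phi_jz_j(2-3\phi_j)$. There are three cases.
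\begin{itemize}
\item If $b\le-\frac29$, then $\phi_2\ge\frac23$, so $G<0$ for $a<a_-$. Thus $h$ decreases to $0$, and $p>0$.
\item If $b\ge0$, then $0\le\phi_1<\frac14$, so $G>0$ for $a>a_+$. Thus $h$ increases to $0$, and $p<0$.
\item If $-\frac29<b<0$, then $G$ vanishes at $a_*:=3b^2\kappa/(2-12b)\in(0,a_-)$. Thus $h<0$ on $[a_*,a_-)$ and $h'<0$ on $(0,a_*)$.
\end{itemize}
In the last case, let $a\downarrow0$. The orbit approaches the loop homoclinic to $z=0$, so $I\to\infty$, while the $s$-time spent in $\{z\ge\varepsilon\}$ stays bounded for each $\varepsilon>0$. Therefore the mean $m$ of $z-z^2$ tends to $0$, and $C-Bm\to-3b\kappa>0$. By \eqref{pq}, $p>0$ for small $a$. It follows that $p$ has exactly one zero $a_0(b)$, that $a_0<a_*$, and that $\partial_ap<0$ there. By the implicit function theorem, $a_0$ is smooth.

At $a=a_0(b)$ we have $G<0$, so that
$$
(1-6b)(2A+bB)=(2+9b)B-12G>0.
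$$
Then $\partial_bp<0$ by \eqref{pb}, and so $a_0'<0$. As $b\uparrow0$, we have $a_0<a_*\to0$. As $b\downarrow-\frac29$, the function $a_0$ increases to a limit. This limit must be $a_-(-\frac29)=\frac2{81}$, because $p$ has no zero in $\Omega$ on the line $b=-\frac29$.
\end{proof}

\section{Spectral properties of the Hessian operator}
\label{sec-hessian}

The operator $\cL=z-3(4-\partial_x^2)^{-1}$ is a compact self-adjoint perturbation of multiplication by $z\ge z_->0$. Its spectrum below $z_-$ therefore consists of isolated eigenvalues of finite multiplicity. Since $z$ is even, we can treat even and odd functions separately.

\begin{lemma}
\label{lem-morse}
On odd functions, $\cL$ is nonnegative and its kernel is spanned by $\phi'$. On even functions, the nonpositive eigenvalues of $\cL$, counted with multiplicity, are one negative eigenvalue if $p<0$, one negative and one zero eigenvalue if $p=0$, and two negative eigenvalues if $p>0$.
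\end{lemma}

\begin{proof}
Let $\cK:=-\partial_x^2+4-3/z$, $S:=(4-\partial_x^2)^{1/2}$, and $X:=\sqrt3\,z^{-1/2}S^{-1}$. As quadratic forms,
$$
\cL=z^{1/2}(1-XX^*)z^{1/2},\qquad \cK=S(1-X^*X)S.
$$
In each parity class, the compact operators $XX^*$ and $X^*X$ have the same nonzero eigenvalues with the same multiplicities. Hence $\cL$ and $\cK$ have the same numbers of negative and of zero eigenvalues in each class. For $\cK$, the odd and even classes are the Dirichlet and Neumann problems on $[0,L/2]$.

By \eqref{newton}, the function $y:=\frac12z^2$ satisfies
$$
y''=\frac{P'(z)}{2z}=4y-3\sqrt{2y}+\kappa.
$$
This equation does not contain $a$, so both $y'$ and $v:=\partial_ay$ solve the differential equation $\cK f=0$. The solution $y'$ vanishes at $0$ and $L/2$ and is positive in between. It is therefore the Dirichlet ground state. Together with $\cL\phi'=0$, this proves the first assertion.

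The solution $v$ is even. Differentiating $P(z_\pm)=0$ and $y'(\fL/2)=0$ in $a$ gives
$$
2y''v=1\quad\text{at } x=0 \text{ and } x=L/2,\qquad 2v'=-p\,y''\quad\text{at } x=L/2.
$$
In particular, $v$ is independent of $y'$, and by Sturm's separation theorem it has exactly one zero in $(0,L/2)$.

For the solution of $\cK f=\mu f$ with $f(0)=1$ and $f'(0)=0$, let $\theta$ be the continuous Pr\"ufer angle with $\tan\theta=-f'/f$ and $\theta(0)=0$. It crosses odd multiples of $\pi/2$ only upward, at the zeros of $f$. Moreover, $\theta(L/2)$ is strictly increasing in $\mu$ and equals $k\pi$ at the Neumann eigenvalue $\mu_k$, $k=0,1,\dots$, see \cite[Section 5.5]{Teschl}. For $\mu=0$ we have $f=v/v(0)$, so that
$$
\frac\pi2<\theta(L/2)<\frac{3\pi}2,\qquad \tan\theta(L/2)=p\,y''(L/2)^2.
$$
Hence $\mu_0<0<\mu_2$, and $\mu_1$ has the sign of $-p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-existence}]
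Lemma \ref{lem-region} describes $\Omega$, and Lemma \ref{lem-miura} gives $\partial_b\fL>0$. By Lemma \ref{lem-a}, $p$ is negative above the curve $a=a_0(b)$, zero on it, and positive below it. Lemma \ref{lem-morse} then gives the spectrum of $\cL$.
\end{proof}

\section{Energy stability criterion}
\label{sec-stability}

We first construct the family of waves with a given period.

\begin{lemma}
\label{lem-fixed}
For every $L>0$ there is $a_L\in(0,\frac{27}{256})$ such that the level set $\{\fL=L\}$ is a smooth graph $b=\cB_L(a)$, $0<a<a_L$, with $\cB_L'=-p/q$. The corresponding profiles $\Phi_L(\cdot,a)\in H^\infty_{\rm per}$ depend smoothly on $a$.
\end{lemma}

\begin{proof}
For fixed $a\in(0,\frac{27}{256})$, the section of $\Omega$ is an interval of values of $b$, which runs from the arc of constant waves to the arc of infinite period. By Lemmas \ref{lem-region} and \ref{lem-miura}, $\fL$ increases on this interval from $2\pi\sqrt{(1-\phi_2)/(4\phi_2-1)}$ to $\infty$, where $\phi_2\in(\frac14,1)$ solves $\phi_2(1-\phi_2)^3=a$. As $a$ increases from $0$ to $\frac{27}{256}$, this root decreases from $1$ to $\frac14$, so the lower limit of $\fL$ increases from $0$ to $\infty$. Let $a_L$ be the point at which it equals $L$. Then $\fL(a,b)=L$ has a solution $b$ exactly when $a<a_L$, and this solution is unique. The remaining claims follow from $q>0$, the implicit function theorem, and the smoothness of $\phi$ in $(x,a,b)$.
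\end{proof}

Let $Y:=\partial_a\Phi_L$, which is even and $L$-periodic. We abbreviate $\cM_L(a)$, $\cF_L(a)$ and their derivatives in $a$ by $M$, $F$ and $M'$, $F'$. Differentiating \eqref{EL}, $M$, and $F$ along the curve gives
\begin{equation}
\label{LY}
\cL Y=-\frac{p}{4q},\qquad \langle 1,Y\rangle=M',\qquad \langle\phi^2,Y\rangle=2F'.
\end{equation}

\begin{lemma}
\label{lem-criterion}
For every $a\in(0,a_L)$,
$$
M'=\frac{I^2}{4q\Delta}\,Q'(m)>0,\qquad
3FM'-MF'=\frac{I^3}{48q\Delta}\left[Q'(m)^2+18mQ(m)\right]>0.
$$
\end{lemma}

\begin{proof}
The signs follow from $m>0$ and Lemma \ref{lem-miura}, so only the formulas need proof. By \eqref{derivs},
$$
qM'=q\,\partial_aM-p\,\partial_bM=\tfrac23\left(q^2+\kappa pq+3ap^2\right).
$$
Expanding in $m$ and using $A+3C=\kappa B$, we find
\begin{multline*}
(Am-aB)^2+\kappa(Am-aB)(C-Bm)+3a(C-Bm)^2\\
=(AC-aB^2)(-3m^2+\kappa m-a)=\tfrac32\Delta\,Q'(m).
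\end{multline*}
In view of \eqref{pq}, this is the first formula.

For the second formula we eliminate $F$ and $F'$. Equations \eqref{quadra} and \eqref{second} give
$$
\left((1-\phi^2)\phi'\right)'=z\phi'^2+(1+\phi)(z\phi')'=(1-2b)\phi-3\phi^3-\frac az,
$$
so that $18F=(1-2b)M-aI$. By \eqref{Lphi} and \eqref{LY}, the symmetry $\langle\cL\phi,Y\rangle=\langle\phi,\cL Y\rangle$ reads $4F'=bM'+pM/q$. With the first formula and \eqref{pq}, we obtain
\begin{align*}
4q\,(3FM'-MF')&=(12F-bM)\,qM'-pM^2\\
&=\frac{I^3}{12\Delta}\Big[\big((2-7b)m-2a\big)Q'(m)-6m^2(C-Bm)\Big].
\end{align*}
The bracket equals $Q'(m)^2+18mQ(m)$, because
\begin{align*}
(2-7b)m-2a&=Q'(m)+3m(2m-3b),\\
2m(C-Bm)&=(2m-3b)Q'(m)-6Q(m). \qedhere
\end{align*}
\end{proof}

These two inequalities make $\cL$ nonnegative on the constrained space
$$
X_0:=\left\{w\in L^2_{\rm per}:\ \langle1,w\rangle=\langle\phi^2,w\rangle=0\right\}.
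$$
The argument does not invert $\cL$, so it also covers the case $p=0$.

\begin{lemma}
\label{lem-positive}
If $w\in X_0$ is not a multiple of $\phi'$, then $\langle\cL w,w\rangle>0$.
\end{lemma}

\begin{proof}
The even and odd parts of $w$ lie in $X_0$ and are orthogonal for the form $\langle\cL\cdot,\cdot\rangle$. Lemma \ref{lem-morse} deals with the odd part. So suppose that $w\in X_0$ is even and nonzero, and that $\langle\cL w,w\rangle\le0$.

Put $\psi:=M'\phi-MY$. Then
$$
\langle1,\psi\rangle=0,\qquad \langle\phi^2,\psi\rangle=2(3FM'-MF')>0,\qquad \langle1,Y\rangle=M'>0,
$$
so the even functions $w$, $\psi$, $Y$ are linearly independent. By \eqref{Lphi} and \eqref{LY}, the function $\cL Y$ is constant and $\cL\psi=-\frac12M'\phi^2+{\rm const}$. Hence $w$, $\psi$, $Y$ are pairwise orthogonal for the form, and
$$
\langle\cL\psi,\psi\rangle=-M'(3FM'-MF')<0,\qquad \langle\cL Y,Y\rangle=-\frac{pM'}{4q}.
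$$
The form is thus nonpositive on ${\rm span}\{w,\psi\}$, and also on ${\rm span}\{w,\psi,Y\}$ if $p\ge0$. So $\cL$ has at least two nonpositive eigenvalues on even functions, and at least three if $p\ge0$. This contradicts Lemma \ref{lem-morse}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-stability}]
Lemma \ref{lem-fixed} gives the curve of waves. Lemma \ref{lem-criterion} gives \eqref{criterion}, since $(F/M^3)'=-(3FM'-MF')/M^4$. Stability now follows by the standard energy argument, see \cite{GP,HK}, which we recall.

The operator $w\mapsto-(zw)'$ with domain $H^1_{\rm per}$ is skew-adjoint for the weight $z\,dx$ and has compact resolvent. Since $J=-\partial_x-3\partial_x(1-\partial_x^2)^{-1}$, the operator $J\cL$ differs from it by a bounded operator. Hence $J\cL$ has compact resolvent, and its spectrum consists of eigenvalues.

Let $J\cL w=\lambda w$ with $w\ne0$ and $\lambda\ne0$. By \eqref{Lphi}, we have $\cL J1=\cL J\phi^2=0$, so pairing the equation with $1$ and $\phi^2$ shows that $w\in X_0$. Also, $w$ is not a multiple of $\phi'$, because $\cL w\neq0$. Thus $\langle w,\cL w\rangle>0$ by Lemma \ref{lem-positive}. Since $J$ is skew-adjoint,
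$$
\lambda\langle w,\cL w\rangle=\langle J\cL w,\cL w\rangle\in i\mathbb{R},
$$
and therefore $\lambda\in i\mathbb{R}$.
\end{proof}

\end{document}
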